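\documentclass[reqno,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bss}{\boldsymbol{\sigma}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{Free energy fluctuations of the sparse spherical Sherrington--Kirkpatrick model down to the sharp logarithmic threshold}
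\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spherical Sherrington--Kirkpatrick model in which each of the $N$ spins interacts with $q^2$ others on average, through bounded symmetric couplings. Kim and Lee found the limit and the fluctuation of the free energy when $q$ is a power of $N$ and the temperature is not critical. We prove that their description holds at every temperature, including the critical one, once $q^2/\log N$ stays above an explicit constant, and that it fails below this constant. The main step is a central limit theorem for the largest eigenvalue of a diluted Wigner matrix of logarithmic degree, which we derive from disorder chaos.
\end{abstract}

\section{Introduction}

A spin glass is a magnetic system whose couplings are random and take both signs. Its basic mathematical models have the Hamiltonian
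\[
 H_N(\bss)=\sum_{i,j=1}^N M_{ij}\sigma_i\sigma_j
\]
with a random symmetric matrix $M$. A spin interacts with its lattice neighbors in the model of Edwards and Anderson \cite{EA}, and with all other spins in the model of Sherrington and Kirkpatrick (SK) \cite{SK}. Diluted models lie between the two. Each pair is coupled with probability $p$, so that a spin has about $q^2:=Np$ neighbors.

We work with the spherical SK (SSK) model of Kosterlitz, Thouless, and Jones \cite{KTJ}, where $\bss$ ranges over the sphere of radius $\sqrt N$. When $M$ is a Wigner matrix, the free energy at inverse temperature $\beta$ converges to
\begin{equation}\label{eq:F0}
 F_0(\beta):=\begin{cases}\beta^2 &\text{if }\beta\le 1/2,\\ 2\beta-\frac12\log(2\beta)-\frac34&\text{if }\beta>1/2.\end{cases}
\end{equation}
Baik and Lee \cite{BL} showed that its fluctuation is Gaussian of order $N^{-1}$ for $\beta<1/2$, and Tracy--Widom of order $N^{-2/3}$ for $\beta>1/2$. Kim and Lee \cite{KL} treated sparse matrices with $q=N^\phi$, $0<\phi<1/2$, at fixed $\beta\neq1/2$. They found the same limit, together with a Gaussian fluctuation of order $N^{-1/2}q^{-1}$ in both phases.

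The purpose of this paper is to determine how sparse the interaction can be before this description breaks down, and to carry the description through the critical temperature.

\subsection{Main contribution}

For bounded symmetric couplings we find an explicit threshold $b_*(\beta)$, equal to a constant $b_*$ when $\beta\ge1/2$, and prove the following.
\begin{itemize}
\item (Theorem \ref{thm:limit}) If $q^2/\log N\to b$, the free energy has an explicit limit. It equals $F_0(\beta)$ if and only if $b\ge b_*(\beta)$.
\item (Theorem \ref{thm:high}) For $\beta<1/2$, the central limit theorem of \cite{KL} holds whenever $q^2/\log N$ stays above $b_*(\beta)$.
\item (Theorem \ref{thm:low}) Whenever $q^2/\log N$ stays above $b_*$, a single expansion of the free energy holds at all temperatures, and $\beta$ may depend on $N$. It extends the low temperature theorem of \cite{KL} and covers the critical point and its neighborhood.
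\item (Theorem \ref{thm:edge}) Above the same threshold, for $q=N^{o(1)}$, the largest eigenvalue $\lambda_1$ of $M$ has Gaussian fluctuations.
\end{itemize}
For $\pm1$ couplings, $b_*=1/(\log4-1)\approx2.59$.

The first two results follow fairly quickly from what is known about the norm and the linear statistics of $M$. For polynomial $q$, the third follows from the rigidity of eigenvalues. The difficult case is $\beta\ge1/2$ with $q=N^{o(1)}$, where $\lambda_1$ must be located with an error $o(N^{-1/2}q^{-1})$. The existing proofs of such estimates expand in $1/q$ to a large fixed order, which cannot produce a power of $N$ when $q$ is logarithmic.

We avoid these expansions by proving disorder chaos directly: resampling a fraction $N^{-c}$ of the couplings decorrelates the top eigenvectors. The proof is a cavity argument whose only spectral inputs are the approximate position of $\lambda_1$ and the boundedness of the Green function. Chaos shows that the random matrix part of the fluctuation is negligible, and what remains is a multiple of
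\begin{equation}\label{eq:Z}
 \cZ:=\frac1N\Tr M^2-1 .
\end{equation}

Our assumptions on the law of the couplings are stronger than those of \cite{KL}, where the entries need not be symmetric, bounded, or identically distributed; see Remark \ref{rem:general}. We do not treat the fluctuations at or below the threshold.

\subsection{Related works}

The critical window of the dense SSK model was analyzed in \cite{Landon,JKOP}, and the critical SK model in \cite{DH}. Heavy-tailed couplings were studied in \cite{KimLeeHeavy}. We refer to \cite{Survey} for a survey.

For sparse matrices, Shcherbina and Tirozzi \cite{ST} proved a central limit theorem for linear statistics. The Tracy--Widom limit of $\lambda_1$ for $q\gg N^{1/6}$ is due to \cite{EKYY,LS}. Huang, Landon, and Yau \cite{HLY} discovered the role of $\cZ$, and He and Knowles \cite{HK} proved Gaussian fluctuations down to $q\ge N^\epsilon$. Finer results in that range are in \cite{JLee,HY}. At the scale $q^2\asymp\log N$, the threshold for outliers was found in \cite{ADK1,TY}, and the Poisson statistics below it in \cite{ADK3}. The local laws that we use are from \cite{HKM,ADK2}. Henheik and Knowles \cite{HenK} recently proved bulk universality for $q^2\ge(\log N)^{2+\epsilon}$ and left the edge open. To our knowledge, the fluctuation of the spectral edge was not known for any $q=N^{o(1)}$ above the outlier threshold.

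Several ideas in our proof have earlier sources. The link between chaos and small variance is due to Chatterjee \cite{Cha}. Noise sensitivity of the top eigenvector was proved in \cite{BLZ} for Wigner matrices and in \cite{BoL} for $q\ge N^{1/9}$. Those papers deduce it from eigenvalue concentration, whereas we argue in the opposite direction. Delocalization was combined with the Efron--Stein inequality for the Perron eigenvalue in \cite{LMZ}. The operator in Section \ref{sec:chaos} is a two-replica version of the linearized cavity recursion of Abou-Chacra, Anderson, and Thouless \cite{AAT}.

\subsection{Organization of the paper}

Section \ref{sec:main} contains the model, the results, and an outline of the proof. Section \ref{sec:prelim} gathers the known results that we need. Section \ref{sec:high} treats the limit and the high temperature regime. Section \ref{sec:low} treats the critical and low temperature regimes for $q=N^{o(1)}$, using a chaos estimate proved in Section \ref{sec:chaos}. The appendices deal with polynomial $q$ and with a variational formula.

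\section{Definitions and Main Results}\label{sec:main}

\subsection{Definitions}

\begin{defn}[Diluted Wigner matrix]\label{def:M}
Fix a bounded random variable $W$ with a symmetric law and $\E W^2=1$, and set $\sigma^2:=\E W^4$. For $i\le j$, let $W_{ij}$ be copies of $W$ and let $B_{ij}$ be Bernoulli variables with mean $p=q^2/N$, all independent. We define $M_{ij}=M_{ji}:=B_{ij}W_{ij}/q$. We always assume that $c\log N\le q^2\le N^{1-c}$ for some constant $c>0$.
\end{defn}

We write $\lambda_1\ge\dots\ge\lambda_N$ for the eigenvalues of $M$, and set
\[
 s:=N^{-1/2}q^{-1},\qquad \delta:=\|W\|_\infty/q .
\]
Thus $|M_{ij}|\le\delta$, $\E M_{ij}^2=1/N$, and $\E M_{ij}^4=\sigma^2s^2$. By the central limit theorem, $\cZ/s\Rightarrow\mathcal N(0,2\sigma^2)$.

\begin{defn}[Free energy]
With $\omega_N$ the uniform probability measure on $\{\bss\in\R^N:\|\bss\|^2=N\}$,
\[
 Z_N:=\int e^{\beta\langle\bss,M\bss\rangle}\,\dd\omega_N(\bss),\qquad F_N(\beta):=\frac1N\log Z_N .
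\]
\end{defn}

\begin{defn}[Threshold]
For $v\ge1$ let $I(v):=\sup_{u\ge0}\{uv+1-\E e^{uW^2}\}$. This is a continuous increasing bijection from $[1,\infty)$ to $[0,\infty)$. We define
\[
 b_*(\beta):=\frac{1}{I\big(1+\max\{1,(2\beta)^{-2}\}\big)},\qquad b_*:=\frac1{I(2)} .
\]
For $b\in(0,\infty]$ we put $v_b:=I^{-1}(1/b)$ and
\[
 \beta_b:=\frac{1}{2\sqrt{\max\{1,v_b-1\}}},\qquad L_b:=2\beta_b+\frac1{2\beta_b}.
\]
\end{defn}

If $b\ge b_*$, then $\beta_b=1/2$ and $L_b=2$. For $W=\pm1$ we have $I(v)=v\log v-v+1$.

\subsection{Main Results}

We write $X=o_\p(a)$ if $X/a\to0$ in probability, and $X=O_\p(a)$ if $X/a$ is tight. We begin with the limit.

\begin{thm}[Limiting free energy]\label{thm:limit}
Fix $\beta>0$ and suppose that $q^2/\log N\to b\in(0,\infty]$. Then, in probability,
\[
 F_N(\beta)\to\begin{cases}\beta^2&\text{if }\beta\le\beta_b,\\ \beta_b^2+(\beta-\beta_b)L_b-\frac12\log(\beta/\beta_b)&\text{if }\beta>\beta_b.\end{cases}
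\]
The limit equals $F_0(\beta)$ if $b\ge b_*(\beta)$ and is strictly larger if $b<b_*(\beta)$.
\end{thm}

In particular, the thresholds in the next two theorems cannot be lowered.

\begin{thm}[High temperature regime]\label{thm:high}
Fix $\beta<1/2$ and suppose that $\liminf q^2/\log N>b_*(\beta)$. There is a deterministic $F(\beta)=F_0(\beta)+O(q^{-2})$ such that
\[
 F_N(\beta)=F(\beta)+\beta^2\cZ+o_\p(s).
\]
Hence $q\sqrt N\,(F_N(\beta)-F(\beta))\Rightarrow\mathcal N(0,2\sigma^2\beta^4)$.
\end{thm}

Let $c_\beta:=\beta^2$ for $\beta\le1/2$ and $c_\beta:=\beta-\frac14$ for $\beta\ge1/2$.

\begin{thm}[Critical and low temperature regimes]\label{thm:low}
Suppose that $\liminf q^2/\log N>b_*$, and let $\beta=\beta_N$ stay in a compact subset of $(0,\infty)$. There is a deterministic $F(\beta)=F_0(\beta)+O(q^{-2})$ such that
\begin{equation}\label{eq:main}
 F_N(\beta)=F(\beta)+c_\beta\cZ+\Big(\beta-\frac12\Big)_+N^{-2/3}\chi+o_\p(s).
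\end{equation}
The random variable $\chi$ does not depend on $\beta$, and $\chi=0$ if $q<N^{1/10}$. If $q\ge N^{1/10}$, then $\chi$ converges in distribution to the GOE Tracy--Widom law $TW_1$ and is asymptotically independent of $\cZ/s$.
\end{thm}

The exponent $1/10$ is only a convention, since $N^{-2/3}\ll s$ for $q\ll N^{1/6}$. In that range, \eqref{eq:main} gives the limit $\mathcal N(0,2\sigma^2c_\beta^2)$ at every fixed $\beta$. At the critical point it gives
\[
 q\sqrt N\,\big(F_N(1/2)-F(1/2)\big)\Rightarrow\mathcal N(0,\sigma^2/8)
\]
for all admissible $q$. If $q\gg N^{1/6}$ and $\beta=\frac12+uN^{1/6}/q$, the limit is the independent sum $\mathcal N(0,\sigma^2/8)+u_+TW_1$. The crossover between the two laws therefore takes place in a window of width $N^{1/6}/q$.

\begin{thm}[Largest eigenvalue]\label{thm:edge}
Suppose that $\liminf q^2/\log N>b_*$ and $q=N^{o(1)}$. There is a deterministic $L=2+O(q^{-2})$ such that $\lambda_1=L+\cZ+o_\p(s)$. Hence $q\sqrt N(\lambda_1-L)\Rightarrow\mathcal N(0,2\sigma^2)$.
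\end{thm}

\begin{rem}\label{rem:general}
For $q\ge N^\epsilon$, our proof of \eqref{eq:main} and of $\chi\Rightarrow TW_1$ works for any centered $W$ with unit variance and finite moments. In that range, symmetry and boundedness are used only for the asymptotic independence. For $q=N^{o(1)}$, both are used throughout.
\end{rem}

\subsection{Main idea of proof}

For $z>\lambda_1$ let
\[
 G(z):=2\beta z-\frac1N\log\det(z-M).
\]
The papers \cite{KTJ,BL,KL} relate $F_N$ to the critical value of $G$ by steepest descent. We use the following version, which needs no assumption on the spectrum. It is proved in Appendix \ref{app:var}.

\begin{prop}[Variational formula]\label{prop:var}
For every real symmetric $N\times N$ matrix, $N\ge2$, and every $\beta>0$,
\[
 F_N(\beta)=\frac12\Big(\min_{z>\lambda_1}G(z)-1-\log(2\beta)\Big)+O\Big(\frac{\log N}N\Big),
\]
with a universal implied constant.
\end{prop}

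We replace $\lambda_1$ by a smooth convex function $\Lambda(M)$. Its gradient $P$ is a positive matrix of trace one, which plays the role of the projection onto the top eigenvector. Inserting a coupling $x$ between $i$ and $j$ changes $\Lambda$ by approximately
\[
 2xP_{ij}+x^2(P_{ii}+P_{jj}).
\]
The second term has mean $2x^2/N$, which is exactly the change of $\cZ$. The first term is much larger. It contributes $1/N$ to the Efron--Stein bound, while we need $o(1/(Nq^2))$.

A sharper variance bound multiplies this contribution by the average of $\Tr PP'$, where $P'$ belongs to a partially resampled matrix. We show that this overlap is polynomially small. Removing one spin gives a linear equation for the overlap, with a positive operator and a prefactor $1-t$, where $t$ is the resampled fraction. At $t=0$ the overlap is one by normalization, so the operator cannot expand. The prefactor then forces the overlap to be small for $t>0$.

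\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants independent of $N$, and $N$ is always large. We write $X\prec a$ if $\p(|X|>N^\epsilon a)\le N^{-D}$ for all fixed $\epsilon,D>0$ and large $N$. For a matrix $A$, we denote by $\|A\|$ the operator norm and by $\|A\|_k$ the Schatten norm, and we set $\langle A\rangle:=N^{-1}\Tr A$. Inequalities between matrices are meant as quadratic forms.

Let $\nu_{sc}$ be the semicircle law. For $z\ge2$, the function $g_{sc}(z):=\int(z-x)^{-1}\dd\nu_{sc}(x)$ satisfies $z=g_{sc}+1/g_{sc}$, and
\begin{equation}\label{eq:Gsc}
 G_{sc}(z):=2\beta z-\int\log(z-x)\,\dd\nu_{sc}(x)=2\beta z+\log g_{sc}(z)-\tfrac12g_{sc}(z)^2 .
\end{equation}
This function is strictly convex and is minimal where $g_{sc}=\min\{2\beta,1\}$. Its minimum is $2F_0(\beta)+1+\log(2\beta)$.

In each theorem we may take the centering constant to be a median of the quantity it approximates. It then suffices to argue along subsequences. We therefore assume from now on that $q^2/\log N\to b\in(0,\infty]$, and that either $q=N^{o(1)}$ or $q\ge N^\epsilon$ for some $\epsilon>0$.

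\begin{prop}[Extreme eigenvalues]\label{prop:norm}
For every $\epsilon>0$ there is $c_0>0$ such that $|\lambda_1-L_b|\le\epsilon$ and $|\lambda_N+L_b|\le\epsilon$ with probability at least $1-N^{-c_0}$.
\end{prop}

\begin{proof}
Let $S_i:=\sum_jM_{ij}^2$ and $\vartheta^2:=\max\{1,\max_iS_i-1\}$. The main theorem of Tikhomirov and Youssef \cite{TY} states that $\|M\|/(\vartheta+\vartheta^{-1})\to1$ in probability, for bounded centered $W$ and $q\to\infty$. Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
 \p\big(\max\nolimits_iS_i\ge v\big)\le Ne^{-q^2I(v)} .
\end{equation}
Conversely, suppose that $b<\infty$ and keep only the terms with $i\le N/\log N<j$. The resulting row sums are independent. By the G\"artner--Ellis theorem, each exceeds a given $v>1$ with probability $N^{-bI(v)+o(1)}$. Hence $\vartheta\to1/(2\beta_b)$ and $\|M\|\to L_b$ in probability.

Now $\lambda_1$ is a convex Lipschitz function of entries bounded by $\delta$. By Talagrand's inequality (see \cite{BLM}), it deviates from its median by more than $\epsilon/2$ with probability at most $4e^{-c\epsilon^2q^2}$. Since $-\lambda_N$ has the law of $\lambda_1$, this median tends to $L_b$.
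\end{proof}

\begin{prop}[Bounded Green function]\label{prop:green}
Let $b>b_*$. There is $c_0>0$ such that for every $\tau\in(0,1)$ and some $C_0=C_0(\tau)$, with probability at least $1-N^{-c_0}$,
\begin{equation}\label{eq:green}
 \sup_{E\in[1,4]}\max_{i,j}\big|(M-E-\ii N^{-1+\tau})^{-1}_{ij}\big|\le C_0 .
\end{equation}
\end{prop}

\begin{proof}
Theorem 3.1 and Lemma 3.2 of \cite{ADK2} apply to independent centered entries of variance $1/N$ bounded by $C/q$, with $q^2\asymp\log N$. For fixed small $\kappa>0$ and fixed $D$, they give a constant $C$ such that
\[
 \p\Big(\max_iS_i\le2-\kappa,\ \max_{i,j}|(M-E-\ii\eta)^{-1}_{ij}|>C\Big)\le CN^{-D}
\]
for $|E|\ge\kappa$ and $N^{-1+\kappa}\le\eta\le1$. If $b=\infty$, Theorem 2.2 of \cite{HKM}, with the parameters $f=0$ and $r=\log N$ there, gives the same bound without the condition on the $S_i$. A union bound over a net of mesh $N^{-3}$ makes the estimate uniform in $E\in[1,4]$. Finally, since $bI(2)>1$, \eqref{eq:chernoff} gives $\p(\max_iS_i>2-\kappa)\le N^{-2c_0}$ for all small $\kappa$, with $c_0$ independent of $\kappa$.
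\end{proof}

For polynomial $q$ we use Theorems 1.6 and 1.7 and Section 2.2 of Huang and Yau \cite{HY}, which build on \cite{HLY,JLee}.

\begin{prop}[Rigidity for polynomial sparsity]\label{prop:HY}
Let $N^\epsilon\le q\le N^{1/2}$. Suppose that the $M_{ij}$, $i\le j$, are i.i.d.\ and centered, with variance $1/N$, $k$-th cumulant $O_k(N^{-1}q^{2-k})$, and fourth cumulant at least $cN^{-1}q^{-2}$. There are a random vector $\ba=(a_2,a_4,\dots,a_{2l_0})$ of fixed length with $|\ba|\prec1/q$ and a random symmetric probability measure $\wt\nu$ on $[-\wt L,\wt L]$ with the following properties.
\begin{enumerate}
\item[(i)] The density of $\wt\nu$ is positive inside its support and vanishes like a square root at the edges. The function $\wt g(z):=\int(z-x)^{-1}\dd\wt\nu(x)$ solves $z=K_\ba(\wt g)$, where $K_\ba(g):=g^{-1}+g+\sum_la_{2l}g^{2l-1}$.
\item[(ii)] If $\wt\nu([\gamma_k,\infty))=(k-\frac12)/N$, then $|\lambda_k-\gamma_k|\prec N^{-2/3}\min\{k,N+1-k\}^{-1/3}$ uniformly in $k$. Moreover, $N^{2/3}(\lambda_1-\wt L)\Rightarrow TW_1$.
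\item[(iii)] We have $a_2=N^{-1}\sum_{i\ne j}(M_{ij}^2-1/N)$. Each $a_{2l}$ is a finite linear combination, with bounded coefficients, of sums
\[
 N^{-n_F}\sum\prod_{e\in F}\big(M_e^{k_e}-\one_{k_e=2}/N\big).
\]
Here $F$ is a forest with $n_F$ components, the $k_e\ge2$ are even with $\sum_ek_e=2l$, and the sum runs over the injective labelings of the vertices of $F$ by $1,\dots,N$.
\end{enumerate}
\end{prop}

The last tool is a standard form of the relation between variance and chaos; see \cite{Cha}. Let $x$ be an independent copy of $M_{12}$, and let $M^{ij,x}$ be $M$ with its entries $ij$ and $ji$ set to $x$. For a function $Y$ put
\[
 D_{ij}Y:=Y(M^{ij,x})-Y(M^{ij,0}).
\]
Let $M^{[t]}$ be obtained by resampling each $M_{ij}$, $i\le j$, independently with probability $t$. For a real function $\phi(M,x)$ define
\[
 \|\phi\|_*^2:=\int_0^1\E\big[\phi(M,x)\phi(M^{[t]},x)\big]\dd t .
\]

\begin{lem}\label{lem:var}
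The map $\|\cdot\|_*$ is a seminorm, $\|\phi\|_*^2\le\E\phi^2$, and $\Var Y\le\sum_{i\le j}\|D_{ij}Y\|_*^2$.
\end{lem}

\begin{proof}
Let $\phi=\sum_S\phi_S$ be the Hoeffding decomposition in the entries of $M$, at fixed $x$. Then $\|\phi\|_*^2=\sum_S\int_0^1(1-t)^{|S|}\dd t\,\E\phi_S^2$, which gives the first two claims. For $e=ij$, subtracting from $D_eY$ its average over $x$ can only decrease this expression, and leaves $\sum_{S\ni e}Y_S(M^{e,x})$. Hence $\|D_eY\|_*^2\ge\sum_{S\ni e}\E Y_S^2/|S|$. Now sum over $e$.
\end{proof}

\section{High Temperature Case}\label{sec:high}

We first identify the limit at all temperatures.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Since $G'\le2\beta$ and $\lambda_1\to L_b$, restricting the minimum of $G$ to $z\ge L_b+\epsilon$ changes it by at most $2\beta\epsilon+o_\p(1)$. On this half-line, $G-G_{sc}\to0$ uniformly in probability, by the semicircle law and Proposition \ref{prop:norm}. Thus $\min G\to\min_{z\ge L_b}G_{sc}$. Since $g_{sc}(L_b)=2\beta_b$, the formula follows from \eqref{eq:Gsc} and Proposition \ref{prop:var}. The constraint $z\ge L_b$ raises the minimum exactly when $2\beta_b<\min\{2\beta,1\}$, that is, when $b<b_*(\beta)$.
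\end{proof}

The next lemma is a form of the central limit theorem of \cite{ST}. For polynomial $q$, the identification of the fluctuation with $\cZ$ appears in \cite{KL}.

\begin{lem}\label{lem:LSS}
For $k\in\R$, let $X_k:=\langle e^{\ii kM}\rangle$, $\psi(k):=\int e^{\ii kx}\dd\nu_{sc}(x)$, and $Y_k:=X_k-\frac k2\psi'(k)\cZ$. Then $\Var Y_k\le C(1+|k|)^6s^2$, and $\Var Y_k=o(s^2)$ for fixed $k$. Moreover, $|\E X_k-\psi(k)|\le C(1+|k|)^Cq^{-2}$.
\end{lem}

\begin{proof}
Let $V(u):=\exp(\ii uM^{12,0})$. Duhamel's formula gives
\[
 ND_{12}X_k=2\ii kxV_{12}(k)-kx^2\int_0^k\big[V_{11}(u)V_{22}(k-u)+V_{12}(u)V_{12}(k-u)\big]\dd u+O(|kx|^3).
\]
The matrix $M^{12,0}$ has the law of $M$ conditioned on $\{M_{12}=0\}$, an event of probability at least $1/2$. By unitarity and exchangeability, $\E|V_{12}(u)|^2\le C/N$. The spectral measure at a fixed site converges to $\nu_{sc}$, by the usual Schur complement proof of the semicircle law. Hence $V_{11}(u),V_{22}(u)\to\psi(u)$ in probability, and the integral tends to $\int_0^k\psi(u)\psi(k-u)\dd u=-\psi'(k)$.

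Since $ND_{12}\cZ=2x^2$, the quantity $N^2\E|D_{12}Y_k|^2$ is at most $C(1+|k|)^6s^2$, and is $o(s^2)$ for fixed $k$. Also $N\E|D_{11}Y_k|^2\le Ck^2/N^2$. The variance bounds follow from Lemma \ref{lem:var}, applied to the real and imaginary parts.

For the mean, replace the entries one at a time by those of a GOE matrix. Off the diagonal three moments match, and the $l$-th derivative of $X_k$ in an entry is $O(|k|^l/N)$. The total error is $O(k^4q^{-2}+k^2/N)$. For the GOE, $|\E X_k-\psi(k)|\le C(1+|k|)^C/N$; see \cite{Sch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $z_0:=2\beta+1/(2\beta)$ be the minimizer of $G_{sc}$. The condition $b>b_*(\beta)$ means that $L_b<z_0-3\epsilon$ for some $\epsilon>0$. For $|z-z_0|\le\epsilon$, multiply $-\log(z-x)$ by a fixed smooth cutoff that equals one for $|x|\le z_0-3\epsilon$ and vanishes for $|x|\ge z_0-2\epsilon$. Call the product $\varphi_z(x)$, and let $\overline G(z):=2\beta z+\E\langle\varphi_z(M)\rangle$.

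The Fourier transforms of the $\varphi_z$ decay rapidly, uniformly in $z$, and $\int x\varphi_z'(x)\dd\nu_{sc}(x)=g_{sc}(z)^2$. Lemma \ref{lem:LSS}, Proposition \ref{prop:norm}, and dominated convergence give
\[
 \overline G(z)=G_{sc}(z)+O(q^{-2}),\qquad G(z)=\overline G(z)+\tfrac12g_{sc}(z)^2\cZ+o_\p(s),
\]
uniformly for $|z-z_0|\le\epsilon$. The minimizers of $G$ and $\overline G$ on this interval therefore tend to $z_0$. By convexity, the first of them is the global minimizer of $G$ with probability tending to one. Evaluating the second identity at both minimizers gives $\min G=\min\overline G+2\beta^2\cZ+o_\p(s)$. Proposition \ref{prop:var} finishes the proof.
\end{proof}

\section{Critical and Low Temperature Case}\label{sec:low}

Here we prove Theorem \ref{thm:edge}, and Theorem \ref{thm:low} for $q=N^{o(1)}$. The case $q\ge N^\epsilon$ is in Appendix \ref{app:poly}. In this section and the next, $b>b_*$ and $q=N^{o(1)}$.

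Choose $c_0$ that works in Proposition \ref{prop:green} and in Proposition \ref{prop:norm} with $\epsilon=1/4$. Set
\[
 \alpha:=\min\{c_0/3,1/10\},\qquad\tau:=\alpha/100,\qquad\rho:=N^{-\alpha}.
\]
Every positive power of $\rho$ is smaller than every power of $1/q$.

Let $\cG$ be the set of symmetric $N\times N$ matrices $A$ with $|A_{ij}|\le\delta$, $\lambda_1(A)\ge3/2$, and $\|A\|\le3$ that satisfy \eqref{eq:green} with $2C_0$ in place of $C_0$. Let $\Omega:=\{M\in\cG\}$, and let $\Omega_0$ be the intersection of the events in the two propositions. By the resolvent identity and $\delta\to0$,
\begin{equation}\label{eq:Omega0}
 \p(\Omega^c)\le\p(\Omega_0^c)\le\rho^2,\qquad M^{ij,u}\in\cG\ \text{ on }\Omega_0\text{ for all }i,j\text{ and }|u|\le\delta .
\end{equation}

For a symmetric matrix $A$ and $z>\lambda_1(A)$, let $R(z):=(z-A)^{-1}>0$. Define $\Lambda=\Lambda(A)>\lambda_1(A)$ by
\begin{equation}\label{eq:Lambda}
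 \Tr R(\Lambda)^2=\rho^2N^2,
\end{equation}
and put
\[
 R:=R(\Lambda),\qquad R_y:=R(\Lambda+y),\qquad U:=\frac R{\rho N},\qquad P:=\frac{R^3}{\Tr R^3},\qquad T_i:=\frac{(R^2)_{ii}^2}{\Tr R^3}.
\]
We always have $\Tr U^2=\Tr P=1$ and $\|R\|\le\rho N$.

\begin{lem}\label{lem:det}
Let $A\in\cG$, $z\ge\Lambda$, and $k\in\{2,3,4\}$. Then
\begin{gather}
 \frac1{z+1}\le R(z)_{ii}\le C,\qquad (R(z)^k)_{ii}\le CN^\tau\langle R(z)^k\rangle,\label{eq:deloc}\\
 \Lambda-\lambda_1\le\frac C{\rho^2N},\qquad\Tr U^3\ge c\rho,\qquad P\le C\rho^{-1/3}U.\label{eq:PU}
\end{gather}
\end{lem}

\begin{proof}
Let $\eta:=N^{-1+\tau}\le1/(\rho N)\le\Lambda-\lambda_1$. Then $R(z)\le R(\lambda_1+\eta)\le2\,\mathrm{Re}\,(\lambda_1+\eta+\ii\eta-A)^{-1}$, so $R(z)_{ii}\le C$. Jensen's inequality gives $R(z)_{ii}\ge1/(z-A_{ii})$.

By \eqref{eq:green}, a unit eigenvector with eigenvalue at least $1$ has squared entries at most $C\eta$. The other eigenvalues contribute at most $(z-1)^{-k}\le C(z+3)^{-k}\le C\langle R(z)^k\rangle$ to $(R(z)^k)_{ii}$. This proves \eqref{eq:deloc}.

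The bounds in \eqref{eq:PU} follow, in order, from $\rho^2N^2\le\|R\|\Tr R$, from $1=(\Tr U^2)^2\le\Tr U\Tr U^3$, and from $\|U\|^2\le(\Tr U^3)^{2/3}$, together with $\Tr R\le CN$.
\end{proof}

Next we remove one spin. Let $h:=(A_{j1})_{j\ge2}$. A hat denotes a quantity built from the minor $(A_{ij})_{i,j\ge2}$, with the same $N$ in all normalizations and with matrices padded by zeros. In particular, $\wh R_y=\wh R(\wh\Lambda+y)$. We write $g:=R_{11}$.

\begin{lem}\label{lem:cavity}
For $A\in\cG$ and $y\ge0$,
\begin{gather}
 0\le\Lambda-\wh\Lambda\le CN^{-1+\tau},\qquad \wh R_{jj}\le C,\qquad(\wh U^2)_{jj}+\wh P_{jj}\le CN^{-1+\tau},\label{eq:c1}\\
 N^{-1}\|R_y-\wh R_y\|_1+\|U-\wh U\|_2\le CN^\tau\rho,\qquad\|P-\wh P\|_1\le CN^\tau\rho^{2/3},\label{eq:c2}\\
 1/(R_y)_{11}=\wh\Lambda+y-A_{11}-\langle h,\wh R_yh\rangle+O(N^\tau\rho),\label{eq:c3}\\
 \|Ue_1-g\wh Uh\|\le CN^{-1/2+3\tau/2}\rho,\label{eq:c4}\\
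 P_{11}=(1+O(N^\tau\rho))\,g^2\langle h,\wh Ph\rangle+T_1/g.\label{eq:c5}
\end{gather}
\end{lem}

\begin{proof}
Block inversion gives $1/R(z)_{11}=z-A_{11}-\langle h,\wh R(z)h\rangle$ and
\begin{equation}\label{eq:block}
 R(z)=\wh R(z)+\frac{R(z)e_1e_1^TR(z)}{R(z)_{11}},\qquad R(z)e_1=R(z)_{11}\big(e_1+\wh R(z)h\big).
\end{equation}
Let $S:=\wh R(\Lambda)$, so that $0\le S\le R$. For $k=2,3$, the convexity of $X\mapsto\Tr X^k$ on positive matrices and \eqref{eq:deloc} give
\[
 0\le\Tr R^k-\Tr S^k\le k(R^{k+1})_{11}/g\le CN^{-1+\tau}\Tr R^{k+1}\le CN^\tau\rho\Tr R^k .
\]
Thus $\wh\Lambda\le\Lambda$ and $\Tr S^3=(1+O(N^\tau\rho))\Tr R^3$. Since $z\mapsto\Tr\wh R(z)^2$ is convex,
\[
 2(\Lambda-\wh\Lambda)\Tr S^3\le\Tr\wh R^2-\Tr S^2=\Tr R^2-\Tr S^2\le CN^{-1+\tau}\Tr R^3 .
\]
This bounds $\Lambda-\wh\Lambda$. As $\|\wh R_y\|\le\rho N$, we obtain the following comparison of commuting matrices:
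\begin{equation}\label{eq:compare}
 \wh R(\Lambda+y)\le\wh R_y\le(1+CN^\tau\rho)\wh R(\Lambda+y).
\end{equation}
By \eqref{eq:block}, $Se_j=Re_j-(R_{1j}/g)Re_1$ with $|R_{1j}/g|\le C$. Together with $S\le R$, this gives $(S^k)_{jj}\le C\max_i(R^k)_{ii}$ for $k=1,2,3$, and \eqref{eq:c1} follows.

The rank-one term in \eqref{eq:block} has norm $(R(z)^2)_{11}/R(z)_{11}\le CN^{1+\tau}\rho^2$ for $z\ge\Lambda$. With \eqref{eq:compare}, this proves the first bound in \eqref{eq:c2}. By \eqref{eq:PU} we then have $\|U-\wh U\|_3\le CN^\tau\rho^{2/3}\|U\|_3$, and H\"older's inequality gives the second bound.

Equation \eqref{eq:c3} follows from \eqref{eq:compare} and $\langle h,Sh\rangle\le\Lambda-A_{11}\le C$. Next,
\[
 \|Ue_1-g\wh Uh\|=\frac{g\|e_1+(S-\wh R)h\|}{\rho N}\le\frac C{\rho N}+CN^\tau\rho\|Ue_1\|,
\]
which gives \eqref{eq:c4}. Finally, \eqref{eq:block} yields $(R^3)_{11}=g^2\langle h,S^3h\rangle+(R^2)_{11}^2/g$, and \eqref{eq:c5} follows.
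\end{proof}

From now on $A=M$. Let $\wh\Omega$ be the event that the last two bounds in \eqref{eq:c1} hold for all $j$. It depends only on the minor and contains $\Omega$. The next lemma removes the factor $N^\tau$ on average.

\begin{lem}\label{lem:moment}
Let $(V,k)$ be $(U^2,8)$ or $(P,4)$. Then
\[
 \E\one_\Omega(NV_{11})^k+\E\one_{\wh\Omega}\frac1N\sum_j(N\wh V_{jj})^k+\E\one_{\wh\Omega}(N\langle h,\wh Vh\rangle)^k\le C .
\]
\end{lem}

\begin{proof}
Call the three terms $\mathfrak m_1,\mathfrak m_2,\mathfrak m_3$; they are finite. Exchangeability, \eqref{eq:c1}, and \eqref{eq:c2} give $\mathfrak m_2\le\mathfrak m_1+CN^{k\tau}\rho^{2/3}\le\mathfrak m_1+1$. Condition on the minor. The Kahane--Khintchine inequality for the signs of $h$, followed by Rosenthal's inequality, gives
\[
 \E_h(N\langle h,\wh Vh\rangle)^k\le C\,\E_h\Big(\sum_jNh_j^2\wh V_{jj}\Big)^k\le C+C\delta^2\frac1N\sum_j(N\wh V_{jj})^k .
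\]
So $\mathfrak m_3\le C+C\delta^2\mathfrak m_2$. As $\delta\to0$, it remains to show that $\mathfrak m_1\le C+C\mathfrak m_3$. For $V=U^2$ this follows from \eqref{eq:c4}. For $V=P$ it follows from \eqref{eq:c5} and the first case, because
\begin{equation}\label{eq:kappa}
 NT_1=\kappa\,(N(U^2)_{11})^2,\qquad\kappa:=\langle R^2\rangle^2/\langle R^3\rangle\le\langle R\rangle\le C\quad\text{on }\Omega .
\end{equation}
This proves the lemma.
\end{proof}

We now find the leading order of these quantities. Let $m_y:=\langle R_y\rangle$ and $g_y:=(R_y)_{11}$.

\begin{lem}\label{lem:first}
We have $\Lambda=2+O_\p(q^{-2})$ and $\sup_{y\ge0}|G(\Lambda+y)-G_{sc}(2+y)|=O_\p(q^{-2})$. Moreover, in probability,
\[
 \sup_{y\ge0}\big(|m_y-g_{sc}(2+y)|+|g_y-g_{sc}(2+y)|\big)\to0,\qquad\kappa\to0 .
\]
\end{lem}

\begin{proof}
Let $w_y:=\Lambda+y-m_y$. We first show that, uniformly for $0\le y\le q^2$,
\begin{equation}\label{eq:sc}
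 \E\one_\Omega|g_yw_y-1|^2\le\frac C{q^2},\qquad\E\one_\Omega|m_yw_y-1|\le\frac C{q^2(1+y)^2},\qquad\E\one_\Omega|w_0^2-1|\le\frac Cq .
\end{equation}
Put $\xi:=M_{11}+\langle h,\wh R_yh\rangle-\wh m_y$. Given the minor, $\xi$ is centered. On $\wh\Omega$ its conditional variance is at most
\[
 N^{-1}+\sigma^2s^2\sum_j(\wh R_y)_{jj}^2+2\rho^2\le Cq^{-2}(1+y)^{-2}.
\]
On $\Omega$, Lemma \ref{lem:cavity} gives $1/g_y=\wh w_y-\xi+O(N^\tau\rho)$ and $w_y=\wh w_y+O(N^\tau\rho)$. Since $1/g_y\ge c$,
\begin{equation}\label{eq:gw}
 g_yw_y-1=g_y\xi+O(N^\tau\rho)=\frac\xi{\max\{\wh w_y,c\}}+O(\xi^2+N^\tau\rho).
\end{equation}
The first equality proves the first bound in \eqref{eq:sc}.

For the other two we average over the sites. Suppose that $X_1,\dots,X_N$ are permuted along with the indices of $M$. Suppose also that on $\Omega$ their average $\overline X$ is within $\rho^{1/2}$ of a function $\wh X$ of the minor. With $f(u):=\max\{-1,\min\{1,\rho^{-1/4}u\}\}$, exchangeability gives
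\begin{equation}\label{eq:avg}
 \E\one_\Omega|\overline X|\le\rho^{1/4}+\E\one_\Omega X_1f(\overline X)\le\E\one_\Omega X_1f(\wh X)+\rho^{1/4}(1+\E\one_\Omega|X_1|).
\end{equation}
If a summand of $X_1$ is conditionally centered and has bounded second moment on $\wh\Omega$, it contributes $O(\rho)$ to $\E\one_\Omega X_1f(\wh X)$. Indeed, it contributes zero once $\Omega$ is replaced by $\wh\Omega$.

Taking $X_i=(R_y)_{ii}w_y-1$ and using \eqref{eq:gw} proves the second bound in \eqref{eq:sc}. For the third, take $X_i=w_0^2N(U^2)_{ii}-1$. By \eqref{eq:c4}, Lemma \ref{lem:moment}, and the first bound, $X_1$ differs from the conditionally centered variable $N\langle h,\wh U^2h\rangle-1$ by $O(1/q)$ in $L^1(\Omega)$. This proves \eqref{eq:sc}.

Since $m_0>0$, \eqref{eq:sc} shows that $w_0$ and $m_0$ are $1+O_\p(1/q)$. Hence
\[
 \Lambda-2=(m_0w_0-1)-(m_0-1)(w_0-1)=O_\p(q^{-2}).
\]
Write $\mathfrak g_y:=g_{sc}(2+y)$. Then
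\[
 (m_y-\mathfrak g_y)(\mathfrak g_y^{-1}-m_y)=(m_yw_y-1)-(\Lambda-2)m_y .
\]
If $\sqrt y\ge2|m_0-1|$, then $\mathfrak g_y^{-1}-m_y\ge1+\sqrt y-m_0\ge\sqrt y/2$. On $\Omega$ we also have $m_y\le C/(1+y)$ and $|m_y-\mathfrak g_y|\le C\min\{1,y^{-2}\}$. We use the last bound for $y\le4(m_0-1)^2$ and for $y\ge q^2$, and \eqref{eq:sc} in between. This gives
\[
 \int_0^\infty|m_y-\mathfrak g_y|\,\dd y=O_\p(q^{-2}),
\]
and the estimate on $G$ follows by integrating from infinity.

As $m_y$ is decreasing and $m_0\to1$, we also get $m_y\to\mathfrak g_y$ uniformly. By \eqref{eq:sc}, $g_y\to\mathfrak g_y$ for each $y\ge0$, and hence uniformly by monotonicity. Finally, for fixed $y>0$,
\[
 \langle R^2\rangle=\langle RR_y\rangle+\langle R(R-R_y)\rangle\le m_0/y+\langle R^3\rangle^{1/2}(m_0-m_y)^{1/2}.
\]
Since $\langle R^2\rangle=\rho^2N\to\infty$, this gives $\kappa\le1-\mathfrak g_y+o_\p(1)$. Now let $y\to0$.
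\end{proof}

The key estimate is the following. A prime denotes a quantity built from $M':=M^{[t]}$.

\begin{prop}[Disorder chaos]\label{prop:chaos}
For $\rho^{1/12}\le t\le1$ we have $\E[\one_{\Omega\cap\Omega'}\Tr PP']\le C\rho^{1/12}$.
\end{prop}

We prove it in Section \ref{sec:chaos}. Since $0\le\Tr PP'\le1$, it implies
\begin{equation}\label{eq:chaosint}
 \int_0^1\E[\one_{\Omega\cap\Omega'}\Tr PP']\,\dd t\le C\rho^{1/12}.
\end{equation}

\begin{lem}\label{lem:diag}
We have $\|\one_\Omega(NP_{11}-1)\|_*\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:c5}, \eqref{eq:kappa}, and Lemmas \ref{lem:moment} and \ref{lem:first}, the variable differs from $\one_{\wh\Omega}(N\langle h,\wh Ph\rangle-1)$ by $o(1)$ in $L^2$. Given both minors,
\[
 \E_{h,h'}\big[(N\langle h,\wh Ph\rangle-1)(N\langle h',\wh P'h'\rangle-1)\big]\le\delta^2N\sum_j\wh P_{jj}\wh P'_{jj}+2\Tr\wh P\wh P'.
\]
On $\wh\Omega\cap\wh\Omega'$, the first term has expectation $O(\delta^2)$ by Lemma \ref{lem:moment}. The expectation of the second has integral $o(1)$ in $t$, by \eqref{eq:Omega0}, \eqref{eq:c2}, and \eqref{eq:chaosint}.
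\end{proof}

We turn to the effect of one coupling. Define $\Phi(A):=\min_{z\ge\Lambda(A)}G(z)$, where $G$ is built from $A$. Let $z_*$ be the minimizer, and set
\[
 R_*:=R(z_*),\qquad a:=(2\beta-m_0)_+,\qquad \bar a:=(2\beta-1)_+,\qquad\bar g:=\min\{2\beta,1\}.
\]
Then $\langle R_*\rangle=\min\{2\beta,m_0\}$ and $4c_\beta=\bar g^2+2\bar a$.

Both $\Tr(z-A)^{-2}$ and $G$ are jointly convex in $(z,A)$, so $\Lambda$ and $\Phi$ are convex. Differentiating \eqref{eq:Lambda} and $\Phi=\min_{y\ge0}G(\Lambda+y)$ gives
\begin{equation}\label{eq:grad}
 \nabla\Lambda=P,\qquad\nabla\Phi=N^{-1}R_*+aP .
\end{equation}
By exchangeability and \eqref{eq:Lambda},
\begin{equation}\label{eq:off}
 \E R_{12}^2+\E(R_*)_{12}^2\le C\rho^2 .
\end{equation}

\begin{lem}\label{lem:coupling}
There is a function $\cE$ of $M$, with $\one_\Omega\cE\to0$ in $L^2$, such that on $\Omega_0\cap\{M_{12}=0\}$,
\begin{align*}
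 D_{12}\Lambda&=2xP_{12}+x^2(P_{11}+P_{22})+O(x^2\cE/N),\\
 D_{12}\Phi&=2x\big((R_*)_{12}/N+aP_{12}\big)+x^2\big(\bar g^2/N+\bar a(P_{11}+P_{22})\big)+O(x^2\cE/N).
\end{align*}
\end{lem}

\begin{proof}
Let $\Pi:=1+N(P_{11}+P_{22})$, $T:=T_1+T_2$, and
\[
 \cE:=NT+\Pi\Big(\delta+|a-\bar a|+|R_{12}|+|(R_*)_{12}|+\sum_{i=1,2}\big(|R_{ii}-1|+|(R_*)_{ii}-\bar g|\big)\Big).
\]
The bracket is bounded on $\Omega$, and tends to zero in probability by Lemma \ref{lem:first} and \eqref{eq:off}. So $\one_\Omega\cE\to0$ in $L^2$, by Lemma \ref{lem:moment}, \eqref{eq:kappa}, and $\kappa\to0$.

Let $\Delta:=e_1e_2^T+e_2e_1^T$. By \eqref{eq:Omega0}, the segment $M+u\Delta$, $|u|\le\delta$, lies in $\cG$. A dot denotes $\dd/\dd u$. We have $\dot\Lambda=2P_{12}$. The function $z_*$ is Lipschitz, and almost everywhere $\dot z_*$ equals $\dot\Lambda$ or $2(R_*^2)_{12}/\Tr R_*^2$. By \eqref{eq:deloc}, both are $O(N^{-1+\tau})$. Using $\dot R=R(\Delta-\dot\Lambda)R$ and $\|R\|\le\rho N$, we find for $i,j\in\{1,2\}$ that
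\begin{gather*}
 \dot R_{ij}=(R\Delta R)_{ij}+O(N^\tau\rho),\qquad(\dot R_*)_{ij}=(R_*\Delta R_*)_{ij}+O(N^\tau\rho),\qquad\dot a=O(N^\tau\rho),\\
 \frac{\dd}{\dd u}\log\Tr R^3=O(N^\tau\rho),\qquad
 \dot P_{ij}=(R\Delta P+P\Delta R)_{ij}+\frac{(R^2\Delta R^2)_{ij}}{\Tr R^3}+O(N^{-1+2\tau}\rho).
\end{gather*}
The middle term of $\dot P_{ij}$ is $O(T)$, and $T_i\le R_{ii}P_{ii}$ by the Cauchy--Schwarz inequality. Hence $N\dot P_{ij}=O(\Pi)$. In the same way, $(R^2)_{11}+(R^2)_{22}$ has a bounded logarithmic derivative.

By Gr\"onwall's inequality, $\Pi$ and $T$ change by bounded factors along the segment. Therefore $NP_{ij}$ changes by $O(\delta\Pi)$, while $R_{ij}$, $(R_*)_{ij}$, and $a$ change by $O(\delta)$. Since $(R\Delta P+P\Delta R)_{12}=R_{11}P_{22}+R_{22}P_{11}+2R_{12}P_{12}$, we obtain
\begin{align*}
 \ddot\Lambda&=2\dot P_{12}=2(P_{11}+P_{22})+O(\cE/N),\\
 \ddot\Phi&=2(\dot R_*)_{12}/N+a\ddot\Lambda+\dot a\dot\Lambda=2\bar g^2/N+2\bar a(P_{11}+P_{22})+O(\cE/N),
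\end{align*}
where the last expression in each line is evaluated at $u=0$. Integrating twice proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}, and of Theorem \ref{thm:low} for $q=N^{o(1)}$]
On $\cG$, the entries of $\nabla\Phi$ are $O(N^{-1+\tau})$. By convexity, $|\Phi(A)-\Phi(B)|\le CN^{-1+\tau}\sum_{i,j}|A_{ij}-B_{ij}|$ for $A,B\in\cG$. Thus
\[
 \wt\Phi(A):=\inf_{B\in\cG}\Big\{\Phi(B)+CN^{-1+\tau}\sum_{i,j}|A_{ij}-B_{ij}|\Big\}
\]
equals $\Phi$ on $\cG$, satisfies this Lipschitz bound everywhere, and is invariant under permutations of the indices.

Let $Y:=\wt\Phi(M)-2c_\beta\cZ$. The event $\Xi:=\Omega_0^c\cup\{M_{12}\ne0\}$ has probability at most $2\rho^2$. Lemma \ref{lem:coupling} and $D_{12}\cZ=2x^2/N$ give
\begin{align*}
 ND_{12}Y={}&2x\one_\Omega(R_*)_{12}+2xN\one_\Omega aP_{12}+\bar ax^2\one_\Omega\sum_{i=1,2}(NP_{ii}-1)\\
 &+O(x^2\one_\Omega\cE)+O(|x|N^\tau\one_\Xi).
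\end{align*}
We bound $\|\cdot\|_*^2$ for each term. By \eqref{eq:off} and Lemma \ref{lem:var}, the first and the last give $O(N^{-1+2\tau}\rho^2)$. Since $\E x^4=\sigma^2s^2$, the third gives $o(s^2)$ by Lemma \ref{lem:diag}, and the fourth gives $o(s^2)$ by Lemma \ref{lem:coupling}. For the second, note that $0\le a\le2\beta$ and $\sum_{i\ne j}P_{ij}P'_{ij}\le\Tr PP'$. Exchangeability and \eqref{eq:chaosint} give
\[
 \|xN\one_\Omega aP_{12}\|_*^2=\frac1{N-1}\int_0^1\E\Big[\one_{\Omega\cap\Omega'}aa'\sum_{i\ne j}P_{ij}P'_{ij}\Big]\dd t\le\frac{C\rho^{1/12}}N .
\]
As $q=N^{o(1)}$, all five bounds are $o(s^2)$. Also $N\|D_{11}Y\|_*^2\le CN^{-2+2\tau}$. Lemma \ref{lem:var} now yields $\Var Y=o(s^2)$, so
\[
 \Phi(M)=\E\wt\Phi+2c_\beta\cZ+o_\p(s).
\]
The same argument applies to the analogous extension $\wt\Lambda$ of $\Lambda$, with $a=\bar a=1$ and without the terms containing $R_*$ and $\bar g$. It gives $\Lambda=\E\wt\Lambda+\cZ+o_\p(s)$. Since $s\ll q^{-2}$, Lemma \ref{lem:first} shows that $\E\wt\Lambda=2+O(q^{-2})$ and $\E\wt\Phi=\min G_{sc}+O(q^{-2})$.

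On $\Omega$ we have $0\le\Lambda-\lambda_1\le CN^{-4/5}=o(s)$ by \eqref{eq:PU}. This proves Theorem \ref{thm:edge}. Since $G'\le2\beta$, we also have $0\le\Phi-\min_{z>\lambda_1}G\le2\beta(\Lambda-\lambda_1)$. Proposition \ref{prop:var} then gives \eqref{eq:main}.
\end{proof}

\section{Disorder Chaos}\label{sec:chaos}

This section proves Proposition \ref{prop:chaos}, using only Lemmas \ref{lem:det}--\ref{lem:moment}. We allow any $t\in[0,1]$.

Fix an interval $J=[1/C_1,C_1]$ that contains all $R_{jj}$ on $\Omega$, and all $\wh R_{jj}$ with $j\ge2$. Let $\pi:\R\to J$ be the nearest point projection and let $\varphi:=1/\pi$. Let $\zeta$ have the size-biased law $Nx^2\,\p(M_{12}\in\dd x)$, so that $|\zeta|\le\delta$. For $f:J^2\to\R$ and a probability measure $\theta$ on $\R^2$ with finite mean, define
\[
 \Psi_f(y,y'):=\varphi(y)\varphi(y')f(\varphi(y),\varphi(y')),\qquad(\cK_\theta f)(\bg):=\E\,\Psi_f(\by-\zeta^2\bg),
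\]
where $\by=(y,y')$ has law $\theta$ and is independent of $\zeta$. The operator $\cK_\theta$ preserves positivity. We measure distances between laws in the $1$-Wasserstein metric $d_1$.

To the pair $(M,M')$ we attach the signed measure
\[
 \mu:=\sum_j(UU')_{jj}\,\delta_{\bg_j},\qquad\bg_j:=(\pi(R_{jj}),\pi(R'_{jj})).
\]
It has mass $\mu(1)=\Tr UU'\in[0,1]$ and total variation at most one. For $t=0$ it is a probability measure. Let $(x_j,x_j')$ be fresh independent copies of $(M_{12},M'_{12})$, and let $\Theta$ be the conditional law, given $(M,M')$, of
\[
 \Big(\Lambda-\sum_jx_j^2\,\pi(R_{jj}),\ \Lambda'-\sum_j(x_j')^2\,\pi(R'_{jj})\Big).
\]
We do not need $\Theta$ to concentrate. We only use that it changes little when a spin is removed, and we let the test functions depend on it.

\begin{lem}[Cavity equation]\label{lem:eq}
Suppose that $|f_\theta(\bg)|\le2$ and that $(\theta,\bg)\mapsto f_\theta(\bg)$ is $B$-Lipschitz, with $B\ge1$. Then
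\[
 \E\mu(f_\Theta)=(1-t)\,\E\mu(\cK_\Theta f_\Theta)+O(BN^{2\tau}\rho).
\]
\end{lem}

\begin{proof}
Define $\wh\mu,\wh\bg_j,\wh\Theta$ from the two minors, with sums over $j\ge2$. On $\Omega\cap\Omega'$ we have $|(UU')_{jj}|\le CN^{-1+\tau}$, and \eqref{eq:c1} and \eqref{eq:c2} give
\begin{equation}\label{eq:slow}
 d_1(\Theta,\wh\Theta)+\frac1N\sum_{j\ge2}|\bg_j-\wh\bg_j|+\|UU'-\wh U\wh U'\|_1\le CN^\tau\rho .
\end{equation}
Put
\[
 X:=N\langle\wh Uh,\wh U'h'\rangle,\qquad y:=\wh\Lambda-\sum_{j\ge2}h_j^2\,\pi(\wh R_{jj}),\qquad Q:=M_{11}+\sum_{j\ne k}h_jh_k\wh R_{jk},
\]
and define $y'$ and $Q'$ likewise. Given the minors, $\by=(y,y')$ has law $\wh\Theta$. By \eqref{eq:Lambda}, $\E Q^2\le3\rho^2$. On $\Omega\cap\Omega'$, \eqref{eq:c3} and \eqref{eq:c4} give
\[
 g=\varphi(y)+O(|Q|+N^\tau\rho),\qquad N(UU')_{11}=gg'X+O(N^{2\tau}\rho),\qquad X=O(N^\tau).
\]
Write $\Psi$ for $\Psi_f$ with $f=f_{\wh\Theta}$. It is bounded and $CB$-Lipschitz. By exchangeability,
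\[
 \E\mu(f_\Theta)=\E\big[\one_{\Omega\cap\Omega'}N(UU')_{11}f_\Theta(\bg_1)\big]+O(\rho^2)=\E\big[\one_{\Omega\cap\Omega'}X\Psi(\by)\big]+O(BN^{2\tau}\rho).
\]
The indicator can be dropped at a cost $O(\rho)$. Indeed, $2|X|\le N\langle h,\wh U^2h\rangle+N\langle h',(\wh U')^2h'\rangle$. Each summand has conditional mean one, and has bounded second moment on $\wh\Omega$ or $\wh\Omega'$ respectively, so \eqref{eq:Omega0} and the Cauchy--Schwarz inequality apply.

Now condition on the minors and expand $X=N\sum_{j,k}(\wh U\wh U')_{jk}h_jh_k'$. The vector $\by$ depends only on the squares of the entries of $h$ and $h'$. By the symmetry of $W$, the terms with $j\ne k$ have mean zero. The term $j=k$ also has mean zero on the event that the entry $1j$ is resampled. Hence
\[
 N\,\E_{h,h'}[h_jh_j'\Psi(\by)]=(1-t)\,\E_{h,h',\zeta}\Psi(\by^{(j)}-\zeta^2\wh\bg_j)=(1-t)(\cK_{\wh\Theta}f_{\wh\Theta})(\wh\bg_j)+O(B/N),
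\]
where $\by^{(j)}$ is $\by$ with its $j$-th summand omitted. Thus $\E[X\Psi(\by)]=(1-t)\E\wh\mu(\cK_{\wh\Theta}f_{\wh\Theta})+O(B/N)$.

Finally, $(\theta,\bg)\mapsto(\cK_\theta f_\theta)(\bg)$ is bounded and $CB$-Lipschitz. By \eqref{eq:slow} and $|(UU')_{jj}|\le CN^{-1+\tau}$, removing the hats costs $O(BN^{2\tau}\rho)$.
\end{proof}

To iterate the equation we need to control the powers of $\cK_\theta$. Let $f_{n,\theta}:=\cK_\theta^n1$. If $(y,y')$ has law $\theta$, let $\theta^1$ and $\theta^2$ be the laws of $(y,y)$ and $(y',y')$.

\begin{lem}\label{lem:PF}
The function $\log f_{n,\theta}(\bg)$ is $C\delta^2$-Lipschitz in $\bg$ and $Cn$-Lipschitz in $\theta$. There is $r(\theta)>0$ such that $\log r$ is $C$-Lipschitz and, for all $n\ge0$,
\[
 \tfrac12r(\theta)^n\le f_{n,\theta}\le2r(\theta)^n,\qquad r(\theta)^2\le r(\theta^1)r(\theta^2).
\]
\end{lem}

\begin{proof}
Suppose that $f>0$ and that $\log f$ is $1$-Lipschitz. Then $\log\Psi_f$ is $C$-Lipschitz and has bounded oscillation. So $\log\cK_\theta f$ is $C\delta^2$-Lipschitz, and $C\delta^2\le1$. Also, $\Psi_f$ has Lipschitz constant at most $C\inf\Psi_f$, which gives $\cK_\theta f\le e^{Cd_1(\theta,\tilde\theta)}\cK_{\tilde\theta}f$. Induction and positivity prove the first claim. In particular, $\max f_{n,\theta}\le2\min f_{n,\theta}$.

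By positivity, $\max f_{n,\theta}$ is submultiplicative in $n$ and $\min f_{n,\theta}$ is supermultiplicative. Their $n$-th roots therefore have a common limit $r(\theta)$, and $\min f_{n,\theta}\le r(\theta)^n\le\max f_{n,\theta}$. The Lipschitz bound passes to the limit. Finally, induction and the Cauchy--Schwarz inequality give $f_{n,\theta}(u,u')^2\le f_{n,\theta^1}(u,u)f_{n,\theta^2}(u',u')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chaos}]
Let $n:=\lceil\rho^{-1/10}\rceil$ and $\mathfrak e:=n^2N^{2\tau}\rho$. Let $w(\theta)$ be either $1$ or $(1-4r(\theta)^{-n})_+$. For $0\le l\le n$, consider the test function
\[
 w(\theta)\,\frac{f_{l,\theta}(\bg)}{\max\{1,r(\theta)^n\}} .
\]
By Lemma \ref{lem:PF}, the fraction is at most $2$ and has a $Cn$-Lipschitz logarithm, and $w$ is $Cn$-Lipschitz with values in $[0,1]$. So Lemma \ref{lem:eq} applies with $B=Cn$. Using it $n$ times and writing $r=r(\Theta)$ and $w=w(\Theta)$, we get
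\begin{equation}\label{eq:iter}
 \E\frac{w\Tr UU'}{\max\{1,r^n\}}=(1-t)^n\,\E\frac{w\,\mu(f_{n,\Theta})}{\max\{1,r^n\}}+O(\mathfrak e).
\end{equation}

First take $t=0$ and $w=(1-4r^{-n})_+$. Then $\mu$ is a probability measure, and $r^n>4$ wherever $w\neq0$. The left side of \eqref{eq:iter} is at most $\frac14\E w$, and the expectation on the right is at least $\frac12\E w$. Thus $\E w=O(\mathfrak e)$, and $\p(r^n\ge8)\le2\E w=O(\mathfrak e)$.

For general $t$, the laws $\Theta^1$ and $\Theta^2$ are those attached to the pairs $(M,M)$ and $(M',M')$ at $t=0$. By Lemma \ref{lem:PF}, the bound $\p(r^n\ge8)=O(\mathfrak e)$ therefore holds for every $t$. Taking $w=1$ in \eqref{eq:iter}, we conclude that
\[
 \E\Tr UU'\le16(1-t)^n+C\mathfrak e .
\]
On $\Omega\cap\Omega'$, \eqref{eq:PU} gives $\Tr PP'\le C\rho^{-2/3}\Tr UU'$. For $t\ge\rho^{1/12}$ we have $(1-t)^n\le\exp(-\rho^{-1/60})$. Since $\rho^{-2/3}\mathfrak e\le C\rho^{1/3-1/5-1/50}\le C\rho^{1/12}$, the proposition follows.
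\end{proof}

\appendix

\section{Polynomial sparsity}\label{app:poly}

We prove Theorem \ref{thm:low} for $q\ge N^\epsilon$, in the notation of Proposition \ref{prop:HY}. Let $\chi:=N^{2/3}(\lambda_1-\wt L)$. When $q<N^{1/10}$ we have $N^{-2/3}\chi=o_\p(s)$, so $\chi$ may then be replaced by zero.

Put $g_c:=\wt g(\wt L)$. The function $\wt g$ maps $(\wt L,\infty)$ onto $(0,g_c)$ with inverse $K_\ba$. By the square root behavior, $g_c$ is the critical point of $K_\ba$ near $1$. In particular, $g_c=1+O(|\ba|)$.

\subsection{Comparison with the random measure}

Let $\wt G(z):=2\beta z-\int\log(z-x)\dd\wt\nu(x)$. We claim that
\begin{equation}\label{eq:A1}
 \Big|\min_{z>\lambda_1}G-\min_{z\ge\wt L}\wt G-(2\beta-g_c)_+(\lambda_1-\wt L)\Big|\prec N^{-1}.
\end{equation}
Fix a small $\epsilon'>0$ and let $z_1:=\wt L+N^{-2/3+\epsilon'}$. We work on the event where the bounds in Proposition \ref{prop:HY}(ii) hold with a factor $N^{\epsilon'/2}$. There $\lambda_1+1/N<z_1$. Since $\wt L-\gamma_k\asymp(k/N)^{2/3}$, summing these bounds gives $|G-\wt G|\le N^{-1+\epsilon'}$ on $[z_1,\infty)$.

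For $\lambda_1<z\le z_1$ and $k>N^{3\epsilon'}$, we have $|(z-\lambda_k)^{-1}-(\wt L-\gamma_k)^{-1}|\le CN^{-2/3+\epsilon'}(N/k)^{4/3}$. Bounding the other terms by $(z-\lambda_1)^{-1}$, we find
\[
 |G'(z)-(2\beta-g_c)|\le CN^{-1/3+\epsilon'}+\frac{N^{-1+3\epsilon'}}{z-\lambda_1}.
\]
Integration gives
\[
 G(z)=\wt G(z_1)-(2\beta-g_c)(z_1-z)+O(N^{-1+4\epsilon'})\qquad\text{on }[\lambda_1+1/N,z_1].
\]
The same formula holds for $\wt G$ on $[\wt L,z_1]$, because $g_c-\wt g(z)=O((z-\wt L)^{1/2})$. The interval $(\lambda_1,\lambda_1+1/N)$ changes the minimum of $G$ by at most $2\beta/N$.

If $2\beta<g_c$, both minima may therefore be restricted to $[z_1,\infty)$, up to $O(N^{-1+4\epsilon'})$. If $2\beta\ge g_c$, then $\wt G$ is increasing, and both minima are attained at the left endpoints up to the same error. This proves \eqref{eq:A1}.

\subsection{Evaluation of the main term}

Let $\wt F(\ba):=\frac12(\min\wt G-1-\log(2\beta))$. The minimizer of $\wt G$ is $K_\ba(\min\{2\beta,g_c\})$, and $\wt F\to0$ as $\beta\to0$. Differentiating in $\beta$ gives
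\[
 \wt F(\ba)=\int_0^\beta\Big(K_\ba(\min\{2u,g_c\})-\frac1{2u}\Big)\dd u,\qquad\frac{\partial\wt F}{\partial a_{2l}}=\int_0^\beta\min\{2u,g_c\}^{2l-1}\dd u,
\]
where we used $K_\ba'(g_c)=0$. At $\ba=0$ we have $\wt F=F_0(\beta)$ and $\partial\wt F/\partial a_2=c_\beta$.

We now use Proposition \ref{prop:HY}(iii). Clearly $\E a_2=0$ and $a_2=\cZ+O_\p(1/N)$. For $l\ge2$ we claim that
\begin{equation}\label{eq:A2}
 \E a_{2l}=O(q^{-2}),\qquad\Var a_{2l}=O(N^{-1}q^{-4}).
\end{equation}
An edge of total degree $k$ contributes a factor $O(N^{-1}q^{2-k})$ to an expectation, and contributes zero if $k=2$. This gives the first bound.

For the variance, only pairs of labelings with a common edge matter. Their union has at most $2n_F-1$ components, so its number of vertices exceeds its number of edges by at most $2n_F-1$. In a nonzero term, every edge has total degree $k\ge4$, and these degrees add up to $4l$. Hence $\sum(k-2)\ge2l\ge4$, which proves \eqref{eq:A2}.

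It follows that $\wt F(\ba)=F(\beta)+c_\beta\cZ+o_\p(s)$, where $F(\beta):=\wt F(\E\ba)=F_0(\beta)+O(q^{-2})$. Also $|g_c-1|N^{-2/3}=o_\p(s)$, and $s\ge N^{-1+c}$. Together with \eqref{eq:A1} and Proposition \ref{prop:var}, this gives \eqref{eq:main}.

\subsection{Asymptotic independence}

For $q\asymp N^{1/6}$, the independent sum appears in \cite{HLY}. For general $q$ we use a change of measure, as in Le Cam's third lemma.

Expanding $K_\ba$ at $g_c$ shows that $\wt\nu$ has density $\pi^{-1}\sqrt u\,(1+O(|\ba|+\sqrt u))$ at $\wt L-u$. With $k:=\lfloor q^{1/2}\rfloor$, rigidity therefore gives
\[
 \chi=\chi^*(M)+o_\p(1),\qquad\chi^*(M):=N^{2/3}(\lambda_1-\lambda_k)-(3\pi k/2)^{2/3}.
\]
Hence $\chi^*\Rightarrow TW_1$ for every ensemble as in Proposition \ref{prop:HY}.

Let $S:=2qN^{-1/2}\sum_{i\le j}(M_{ij}^2-1/N)=\cZ/s+o_\p(1)$. Its summands are $O(s)$, so $\E e^{uS}\to e^{u^2\sigma^2}$ for every $u\in\R$. Under the probability measure proportional to $e^{uS}\dd\p$, the entries are still i.i.d.\ and symmetric, and their law has density $1+O(s)$ with respect to the original one. Their variance is $v/N$ with $v=1+O(s)$, so Proposition \ref{prop:HY} applies to $v^{-1/2}M$. Since $sk^{2/3}\to0$, we get $\chi^*(M)\Rightarrow TW_1$ under the new measure as well.

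Thus every subsequential limit $(\chi_\infty,S_\infty)$ of $(\chi,S)$ under $\p$ satisfies $\E[f(\chi_\infty)e^{uS_\infty}]=\E f(\chi_\infty)\,\E e^{uS_\infty}$ for all bounded continuous $f$ and all $u$. So $\chi_\infty$ and $S_\infty$ are independent, and Theorem \ref{thm:low} is proved. \qed

\section{Proof of Proposition \ref{prop:var}}\label{app:var}

We compare the spherical integral with a Gaussian one, as in \cite{GM}. Let $\gamma$ be the minimizer of $G$, and let $X$ be a centered Gaussian vector with covariance $(2\beta(\gamma-M))^{-1}$. Since $G'(\gamma)=0$, the variable $\xi:=\|X\|^2$ has mean $N$. In polar coordinates, its density is
\[
 f(r)=\frac{\beta^{N/2}\det(\gamma-M)^{1/2}}{\Gamma(N/2)}\,r^{N/2-1}\int e^{-\beta(r/N)\langle\bss,(\gamma-M)\bss\rangle}\dd\omega_N(\bss).
\]
By Stirling's formula,
\[
 \log Z_N=\frac N2\big(G(\gamma)-1-\log(2\beta)\big)+\log f(N)+O(\log N).
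\]
It suffices to show that $c/N\le f(N)\le1/2$.

The function $r^{1-N/2}f(r)$ is decreasing. Hence $1\ge f(N)\int_0^N(r/N)^{N/2-1}\dd r=2f(N)$.

For the lower bound, note that $\xi$ is a positive combination of independent $\chi^2_1$ variables. So $\E(\xi-N)^4\le15(\Var\xi)^2$, and H\"older's inequality gives $\E(\xi-N)_\pm=\frac12\E|\xi-N|\ge(\Var\xi/60)^{1/2}$. By the Cauchy--Schwarz inequality, both $\p(\xi<N)$ and $\p(\xi>N)$ are at least $1/60$. Markov's inequality then gives $\p(N<\xi\le120N)\ge1/120$.

A convolution of gamma laws is self-decomposable, and hence unimodal by Yamazato's theorem \cite{Yam}. Thus $f\le f(N)$ on at least one of the intervals $(0,N]$ and $[N,120N]$. In either case $f(N)\ge c/N$. \qed

\end{document}
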